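\documentclass{amsart}

\usepackage[all]{xy}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\SAut}{\operatorname{SAut}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\aff}{\mathbb{A}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\oo}{\mathcal{O}}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[On the flexibility of iterated blow-ups]
{On the flexibility of iterated blow-ups\\ and of their universal torsors}
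\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a variety obtained from projective space, or from any variety
covered by affine spaces, by finitely many blow-ups with arbitrary smooth
centers. We prove that it is covered by flexible quasi-affine open subsets
and that the special automorphism group of its universal torsor is
infinitely transitive. It follows that every complete rational variety has a
resolution with both properties.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This paper is concerned with {\em flexible varieties}: smooth quasi-affine
varieties whose tangent spaces are all spanned by velocity vectors of actions
of the additive group $\Ga$. We work over an algebraically closed field $k$
of characteristic zero. If $V$ is flexible of dimension at least two, then
the group $\SAut(V)$ generated by the $\Ga$-actions is
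{\em infinitely transitive}, that is, $m$-transitive for every $m$
\cite{AFKKZ,APS,FKZ}. A projective variety $X$ can be related to flexibility
in two ways. It can be {\em locally flexible}, which means covered by
flexible open subsets. It can also be a quotient of a flexible variety by a
torus, the canonical candidate being the universal torsor $\widehat X$, whose
ring of regular functions is the Cox ring of $X$.

Our setting is a diagram
\[
 \xymatrix{
  \widehat X\ar[d]_-{q} & & & \\
  X=X_m\ar[r] & X_{m-1}\ar[r] & \cdots\ar[r] & X_0
 }
\]
in which $X_0$ is covered by open subsets isomorphic to $\aff^n$, with
$n\geq 2$, and each horizontal arrow is the blow-up of a smooth closed
subvariety. We call such an $X$ an {\em iterated blow-up}. For $X_0$ one may
take any smooth complete variety which is toric, spherical, or rational with
a torus action of complexity one \cite[Section~4]{APS}.

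The behavior of $X_0$ is well understood. It is locally flexible by
definition, and Arzhantsev, Perepechko and S\"u\ss\ proved that its universal
torsor is infinitely transitive \cite[Theorem~3]{APS}. A covering by affine
spaces survives the blow-up of a point, or of a center which is linear in the
charts. For arbitrary smooth centers the known results give other, weaker
forms of homogeneity. L\'arusson and Truong showed that $X_1$ is subelliptic
\cite{LT}, and Kaliman, Kutzschebauch and Truong extended this to a blow-up
of any locally stably flexible variety \cite{KKT}. Every $X_m$ is covered by
open subsets of $\aff^n$ \cite{Gr,BHSV,BB}, and so it is elliptic when it is
complete \cite{AKZ}. These results leave open whether local flexibility, and
flexibility of the torsor, persist along the sequence. We show that both do.

\begin{introthm}\label{local}
Every iterated blow-up is locally flexible.
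\end{introthm}

The Picard group of an iterated blow-up $X$ is free of finite rank, so $X$
has a universal torsor $q\colon\widehat X\to X$ under the torus
$\Hom(\Pic X,\Gm)$. The next theorem makes no assumption of finite generation
on the Cox ring.

\begin{introthm}\label{torsor}
Let $X$ be an iterated blow-up. Then $\widehat X$ is quasi-affine and
$\SAut(\widehat X)$ acts on it infinitely transitively.
\end{introthm}

Both theorems apply to the moduli spaces $\overline M_{0,n}$ with $n\geq 5$
\cite{Keel}, to the wonderful models of subspace arrangements \cite{DCP}, and
to the Fulton--MacPherson compactifications $X_0[n]$ \cite{FM}. For instance,
the automorphism group of $\overline M_{0,n}$ is finite \cite{BM}, while that
of its universal torsor is infinitely transitive.

By Hironaka's theorem \cite{Hi}, a rational map from $\pp^n$ to a complete
variety becomes a morphism after finitely many blow-ups with smooth centers.
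This gives the following consequence.

\begin{introcor}\label{rational}
Every complete rational variety $Y$ of dimension at least two admits a
birational morphism $X\to Y$, where $X$ is smooth, projective and locally
flexible, and $\SAut(\widehat X)$ is infinitely transitive.
\end{introcor}

We deduce Theorems~\ref{local} and~\ref{torsor} from a description of local
charts. A {\em tower} is a variety which can be built from a point by
repeating two operations: passing to the total space of a $\Ga$-torsor, and
deleting a closed subset of codimension at least two.

\begin{introthm}\label{stable}
Every tower is flexible. If a variety is covered by open towers, then so is
its blow-up along any smooth closed subvariety.
\end{introthm}

The idea of studying a blow-up through a general projection of its center
goes back to Gromov \cite[Section~3.5]{Gr} and is used in
\cite{BHSV,BB,LT,KKT}. The difficulty in iterating it is that the chart
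obtained after one step need not be an affine space (see Remark~\ref{sl2}),
so linear projections are no longer available. Our main new ingredient is
Proposition~\ref{projection}, a form of Noether normalization for towers,
which replaces them. The passage from the charts to the torsor follows the
strategy of \cite{APS}. We do not decide whether every iterated blow-up is
covered by affine spaces.

Section~\ref{background} contains the basic facts on additive actions and
towers. General projections are constructed in Section~\ref{general}.
Theorems~\ref{stable} and~\ref{local} are proved in Section~\ref{blowup}, and
Theorem~\ref{torsor} in Section~\ref{universal}.

\section{Additive actions and towers}
\label{background}

Varieties are irreducible and separated, and points are closed points. An
open subset is {\em big} if its complement has codimension at least two. For
$f\in\oo(V)$ we write $V_f=\{f\neq 0\}$, and we keep the same letter for the
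pullbacks of $f$. If $V$ is quasi-affine, the subsets $V_f$ which are affine
form a basis of its topology.

\subsection{Additive actions on quasi-affine varieties}
We will use the following result of \cite[Theorem~2]{APS} and \cite{FKZ},
which was first proved for affine varieties in \cite{AFKKZ}.

\begin{theorem}\label{transitive}
Let $V$ be a smooth quasi-affine variety of dimension at least two. Then $V$
is flexible if and only if $\SAut(V)$ is transitive, and in this case
$\SAut(V)$ is infinitely transitive.
\end{theorem}

Actions of $\Ga$ on an affine variety correspond to locally nilpotent
derivations of its coordinate ring, and such derivations annihilate all
units. The next lemma is standard.

\begin{lemma}\label{extend}
Let $V$ be a quasi-affine variety and let $0\neq f\in\oo(V)$ be such that
$V_f$ is affine. Let $\delta$ be a locally nilpotent derivation of
$\oo(V_f)$. For all large $N$, the $\Ga$-action defined by $f^N\delta$
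extends to an action on $V$ which fixes $V\setminus V_f$ pointwise.
\end{lemma}

\begin{proof}
Since $\oo(V_f)=\oo(V)_f$, there is a finitely generated subalgebra
$R\subseteq\oo(V)$ containing $f$ such that $V\to\Spec R$ is an open
embedding and $R_f=\oo(V_f)$. In particular $f$ vanishes on
$\Spec R\setminus V$. For large $N$ the derivation $f^N\delta$ sends a finite
set of generators of $R$, and hence all of $R$, into $fR$. It is locally
nilpotent because $\delta f=0$. The resulting action on $\Spec R$ fixes
$\{f=0\}$ pointwise, so it preserves $V$.
\end{proof}

\subsection{Towers}

\begin{definition}
A {\em tower} of dimension $0$ is a point. Let $n\geq1$. A {\em projection}
of an $n$-dimensional variety $P$ is a morphism $\pi\colon P\to B$ onto a
tower of dimension $n-1$ which is a torsor for some $\Ga$-action on $P$. A
{\em tower} of dimension $n$ is a big open subset of an $n$-dimensional
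variety which admits a projection.
\end{definition}

Affine spaces are towers, and a big open subset of a tower is a tower. If
$\pi$ is a projection of $P$ and $\alpha$ is an automorphism of $P$, then
$\pi\circ\alpha^{-1}$ is a projection too. Recall that a $\Ga$-torsor is
trivial over every affine open subset of its base.

\begin{lemma}\label{basic}
A tower $U$ is smooth and quasi-affine, with $\Pic U=0$ and $\oo(U)^*=k^*$.
Every Zariski locally trivial $\aff^1$-bundle over $U$ is a $\Ga$-torsor.
\end{lemma}

\begin{proof}
The four properties in the first sentence hold for a point. Together they
pass to total spaces of $\Ga$-torsors and to big open subsets. The transition
maps of an $\aff^1$-bundle over a reduced base are affine linear, so the
bundle is a torsor under a line bundle. Over $U$ this line bundle is trivial.
\end{proof}

\section{The general projection}
\label{general}

Let $\pi\colon P\to B$ be a projection and let $x\in P$. A closed subset
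$Y\subseteq P$ is {\em finite at $x$} for $\pi$ if
$Y\cap\pi^{-1}(B')\to B'$ is a finite morphism for some open neighborhood
$B'$ of $\pi(x)$. We allow this intersection to be empty. Finite morphisms
are closed. Thus, if $Y$ is finite at $x$ and misses the fiber through $x$,
then it misses $\pi^{-1}(B')$ for some neighborhood $B'$ of $\pi(x)$.

\begin{proposition}\label{projection}
Let $P$ be a variety which admits a projection and let $x\in P$. Let
$Y\subsetneq P$ be a closed subset, $Z\subseteq P$ a closed subset of
codimension at least two, and $H\subsetneq T_xP$ a linear subspace. Then $P$
has a projection $\pi$ with the following properties.
\begin{enumerate}
\item The subsets $Y$ and $Z$ are finite at $x$.
\item The fiber through $x$ contains no point of $Z$ other than $x$.
\item The line $\ker d\pi_x$ is not contained in $H$.
\end{enumerate}
\end{proposition}

\begin{proof}
We argue by induction on $n=\dim P$. If $n=1$ then $P=\aff^1$, the set $Y$
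is finite, $Z$ is empty and $H=0$, so there is nothing to check. Let
$n\geq2$. Enlarging $Y$, we may assume $Z\subseteq Y$. As $P$ is
quasi-affine, we can fix a non-zero $h\in\oo(P)$ vanishing on $Y$.

The first two steps describe a construction which we will apply twice. Its
input consists of:
\begin{itemize}
\item a projection $\pi\colon P\to B$, with $y=\pi(x)$, and a variety $Q$
which admits a projection and contains $B$ as a big open subset;
\item a closed subset $V\subsetneq Q$;
\item a closed subset $W\subseteq Q$ of codimension at least two, with
$Q\setminus B\subseteq W$ and $y\notin W$;
\item a linear subspace $H'\subsetneq T_yQ$.
\end{itemize}

\smallskip
{\em Step 1: a family of planes.}
Let $\partial$ be the derivation of $\oo(P)$ given by the $\Ga$-action
associated with $\pi$, and let $d\geq0$ be maximal with $\partial^dh\neq0$.
The function $a=\partial^dh/d!$ is invariant, so it belongs to
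$\oo(B)=\oo(Q)$. Apply the induction hypothesis to the point $y\in Q$, the
subsets $V\cup\{a=0\}$ and $W$, and the subspace $H'$. We obtain a projection
$\rho\colon Q\to C$ with $\ker d\rho_y\not\subseteq H'$, whose fiber through
$y$ misses $W$. Put $c=\rho(y)$. We can choose $f\in\oo(C)$ with $f(c)=1$
such that $C_f$ is affine and
\begin{equation}\label{choice}
 W\cap Q_f=\emptyset,
 \qquad
 \big(V\cup\{a=0\}\big)\cap Q_f\ \text{ is finite over } C_f.
\end{equation}
In particular $Q_f\subseteq B$. Trivializing the two torsors, we get
\[
 Q_f=C_f\times\aff^1,\qquad P_f=C_f\times\aff^2,
\]
with coordinates $u$ and $(u,t)$ on the last factors, where $\pi$ forgets
$t$ and $\partial=\partial/\partial t$. We normalize them so that
$x=(c,0,0)$.

\smallskip
{\em Step 2: a change of projection.}
By \eqref{choice} some monic polynomial in $\oo(C_f)[u]$ vanishes on
$\{a=0\}\cap Q_f$, so $a$ divides a power of it. Hence the leading term of
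$a\in\oo(C_f)[u]$ is $\varepsilon u^e$, where $\varepsilon$ is a unit.
Therefore, on $P_f$,
\[
 h=\varepsilon u^et^d+\sum h_{ij}u^it^j,\qquad h_{ij}\in\oo(C_f),
\]
where each pair in the sum has either $j<d$, or $j=d$ and $i<e$. As in
Nagata's proof of Noether normalization, choose $M\geq2$ larger than the
degree of $h$ in $u$. Apply Lemma~\ref{extend} to the derivations
$u^M\partial/\partial t$ and $t\,\partial/\partial u$. For a large $N$ and
all $\lambda\in k$, it shows that the automorphisms of $P_f$ over $C_f$
given by
\[
 \sigma(u,t)=(u,\ t+f^Nu^M),
 \qquad
 \tau_\lambda(u,t)=(u+\lambda f^Nt,\ t)
\]
extend to automorphisms of $P$. They fix $x$.

By the choice of $M$, the polynomial $h\circ\sigma$ has total degree
$D=e+Md$ in $(u,t)$, and its homogeneous part of degree $D$ is
$\varepsilon f^{Nd}u^D$. So $h\circ\sigma\circ\tau_\lambda$ has total degree
$D$, and its coefficient of $t^D$ is $\varepsilon\lambda^Df^{N(d+D)}$. For
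$\lambda\neq0$ this is a unit, and the zero locus of
$h\circ\sigma\circ\tau_\lambda$ in $P_f$ is finite over $Q_f$. Thus, for every
$\lambda\neq0$, the subset $Y$ is finite at $x$ for the projection
\[
 \pi_\lambda=\pi\circ(\sigma\circ\tau_\lambda)^{-1}.
\]

\smallskip
{\em Step 3: first application.}
Run the construction with any projection of $P$ and with $V=\emptyset$,
$W=Q\setminus B$ and $H'=0$. We obtain a projection for which $Y$, and hence
$Z$, is finite at $x$. From now on $\pi\colon P\to B\subseteq Q$ denotes this
projection.

\smallskip
{\em Step 4: second application.}
Let $S\subseteq B$ be the complement of the largest open subset over which
$Z$ is finite. By Step 3 we have $y\notin S$. We claim that
$\dim S\leq n-3$. Indeed, let $Z'$ be an irreducible component of $Z$ and
let $V'$ be the closure of $\pi(Z')$ in $B$. There are no points of $Z'$ over
$B\setminus V'$. Moreover, either $\dim V'\leq n-3$, or $Z'\to V'$ is a
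dominant map of $(n-2)$-dimensional varieties, which is finite over a dense
open subset of $V'$. This proves the claim.

Now run the construction with $W=(Q\setminus B)\cup S$ and with $V$ the
closure of $\pi(Z)$ in $Q$. Take $H'=d\pi_x(H)$ if
$\ker d\pi_x\subseteq H$, and $H'=0$ otherwise. By \eqref{choice}, the set
$Z\cap P_f$ is finite over $V\cap Q_f$, which is finite over $C_f$. Hence the
plane $F=\{c\}\times\aff^2$ meets $Z$ in finitely many points. By the choice
of $H'$, its tangent space $T_xF=d\pi_x^{-1}(\ker d\rho_y)$ is not contained
in $H$.

The fiber of $\pi_\lambda$ through $x$ is the image under $\sigma$ of the
line $\{u=\lambda t\}\subseteq F$. For distinct values of $\lambda$ these
curves of $F$ meet only at $x$, and they have distinct tangent lines there.
Thus $\pi_\lambda$ satisfies (2) and (3) for all but finitely many
$\lambda$. By Step 2 it satisfies (1) whenever $\lambda\neq0$.
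\end{proof}

A first consequence is that towers contain many cylinders.

\begin{lemma}\label{cylinder}
Let $U$ be a tower, let $x\in U$ and let $H\subsetneq T_xU$ be a linear
subspace. Then there are $f\in\oo(U)$ with $f(x)\neq0$ and an isomorphism
$U_f\simeq A\times\aff^1$, with $A$ affine, such that the fiber of
$U_f\to A$ through $x$ is not tangent to $H$.
\end{lemma}

\begin{proof}
Write $U$ as a big open subset of a variety $P$ admitting a projection, and
apply Proposition~\ref{projection} with $Y=Z=P\setminus U$. For the resulting
projection $\pi\colon P\to B$, the set $Z$ is finite at $x$ and misses the
fiber through $x$. So there is an affine neighborhood $A=B_f$ of $\pi(x)$
with $\pi^{-1}(A)\subseteq U$. Then $U_f=\pi^{-1}(A)\simeq A\times\aff^1$.
\end{proof}

\section{The blow-up}
\label{blowup}

We begin with a center which is a section of a torsor over a subvariety of
the base. The following computation is well known.

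\begin{lemma}\label{section}
Let $\pi\colon P\to B$ be a $\Ga$-torsor over a smooth variety. Let
$Z\subseteq P$ be a smooth closed subvariety which $\pi$ maps isomorphically
onto a closed subvariety $D\subsetneq B$. Then $\Bl_ZP$ has an open subset
$P'$ with the following properties.
\begin{enumerate}
\item $P'$ is a Zariski locally trivial $\aff^1$-bundle over $\Bl_DB$.
\item Let $x\in Z$ and let $H/T_xZ$ be a line in $T_xP/T_xZ$. If
$\ker d\pi_x\not\subseteq H$, then the corresponding point of the
exceptional divisor lies in $P'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P'$ be the open subset where the pullback of the ideal of $D$ generates
the ideal of the exceptional divisor. The universal property of the blow-up
gives a morphism $P'\to\Bl_DB$. Both statements are local on $B$, so let
$B=\Spec R$, and let $I=(g_1,\dots,g_s)$ be the ideal of $D$. Since regular
functions on $D$ extend to $B$, we can write $P=\Spec R[t]$ in such a way
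that the ideal of $Z$ is $J=(g_1,\dots,g_s,t)$. The preimage in $P'$ of the
chart $\Spec R[I/g_i]$ of $\Bl_DB$ is the spectrum of
\[
 R[t][J/g_i]=R[I/g_i][t/g_i],
\]
which is a polynomial ring in one variable over $R[I/g_i]$. This proves (1).

In (2) the map $d\pi_x$ is injective on $H$, and $\dim H=\dim D+1$. Hence
$d\pi_x(H)\not\subseteq T_yD$, where $y=\pi(x)$. So some $dg_i$ does not
vanish on $H$, which means that the point lies in $\Spec R[t][J/g_i]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stable}]
Let $U$ be a tower, let $x\in U$, and let $H\subseteq T_xU$ be the span of the
velocity vectors of all $\Ga$-actions on $U$. If $H\neq T_xU$, then
Lemmas~\ref{cylinder} and~\ref{extend} produce an action whose velocity at
$x$ is not in $H$, which is absurd. Thus $U$ is flexible.

We prove the second statement by induction on the dimension $n$, the case
$n\leq1$ being clear. Let $Z$ be a smooth closed subset of an
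$n$-dimensional tower $U$, and let $\tilde x\in\Bl_ZU$ lie over $x\in U$. It
suffices to find an open tower containing $\tilde x$. The components of $Z$
are disjoint, and those of codimension one do not affect the blow-up, so we
discard them. The remaining components which do not contain $x$ can be
deleted from $U$. Hence we may assume that $Z$ is irreducible, has
codimension at least two, and contains $x$. The point $\tilde x$ is a line
$H/T_xZ$ in $T_xU/T_xZ$, and $\dim H\leq n-1$.

Write $U$ as a big open subset of a variety $P$ admitting a projection, and
let $\overline Z$ be the closure of $Z$ in $P$. By
Proposition~\ref{projection} there is a projection $\pi\colon P\to B$ such
that $\overline Z$ is finite at $x$, the fiber over $y=\pi(x)$ meets
$\overline Z$ only at $x$, and $\ker d\pi_x\not\subseteq H$. As
$T_xZ\subseteq H$, the scheme-theoretic fiber of $\overline Z\to B$ over $y$
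is a reduced point. By finiteness and Nakayama's lemma, $\overline Z\to B$ is
a closed embedding over a neighborhood of $y$. After shrinking this
neighborhood, $\overline Z$ is also smooth over it.

Let $B^\circ\subseteq B$ be the largest open subset over which $\overline Z$
is smooth and $\overline Z\to B$ is a closed embedding. Its complement is
contained in the closure of $\pi(\overline Z)$, which is irreducible of
dimension at most $n-2$, and it does not contain $y$. Therefore
$\dim(B\setminus B^\circ)\leq n-3$, so $B^\circ$ is a tower. Put
\[
 P^\circ=\pi^{-1}(B^\circ),\qquad
 Z^\circ=\overline Z\cap P^\circ,\qquad
 D=\pi(Z^\circ).
\]
The blow-ups $\Bl_ZU$ and $\Bl_{Z^\circ}P^\circ$ agree over $U\cap P^\circ$.
By Lemma~\ref{section}, the point $\tilde x$ lies in an open subset
$P'\subseteq\Bl_{Z^\circ}P^\circ$ which is an $\aff^1$-bundle over
$\Bl_DB^\circ$. By the induction hypothesis, the image of $\tilde x$ lies in
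an open tower $B'\subseteq\Bl_DB^\circ$. The preimage $P''\subseteq P'$ of
$B'$ is a tower, by Lemma~\ref{basic}.

It remains to delete from $P''$ the preimage of $P^\circ\setminus U$. Away
from the exceptional divisor this preimage has codimension at least two.
Within the exceptional divisor, which is irreducible, it lies over the proper
closed subset $Z^\circ\setminus U$ of $Z^\circ$, so its codimension in $P''$
is again at least two. What is left of $P''$ is therefore a tower. It is open
in $\Bl_ZU$ and contains $\tilde x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
The variety $X_0$ is covered by open towers. By Theorem~\ref{stable} the same
holds for each $X_i$, and these open subsets are flexible.
\end{proof}

\section{The universal torsor}
\label{universal}

Throughout this section $X$ is a variety of dimension at least two, covered
by open towers $U_1,\dots,U_\ell$. By Lemma~\ref{basic} the classes of the
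prime divisors contained in $X\setminus U_1$ form a basis of $\Pic X$. The
universal torsor $q\colon\widehat X\to X$ is the fiber product of the
corresponding $\Gm$-torsors. Its structure group is the torus $\mathbb T$
with character group $\Pic X$. In particular, the $\Gm$-torsor associated
with a non-trivial character of $\mathbb T$ is non-trivial.

\begin{lemma}\label{principal}
For every affine open subset $X'\subseteq X$ there is $s\in\oo(\widehat X)$
with $q^{-1}(X')=\widehat X_s$. Consequently $\widehat X$ is quasi-affine.
\end{lemma}

\begin{proof}
The complement of a non-empty affine open subset is empty or of pure
codimension one. Since $X$ is smooth, $X\setminus X'$ is the zero locus of a
section of a line bundle. Every line bundle of $X$ becomes trivial on
$\widehat X$, so this section gives the function $s$. As $q$ is an affine
morphism, $\widehat X$ is covered by affine open subsets of the form
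$\widehat X_s$.
\end{proof}

Since $\Pic U_j=0$, we can choose a section $\sigma_j\colon U_j\to\widehat X$
of $q$ for each $j$. We call {\em slices over $U_j$} the subvarieties
$g\cdot\sigma_j(U_j)$, with $g\in\mathbb T$.

\begin{lemma}\label{slice}
Every slice is contained in a single orbit of $\SAut(\widehat X)$.
\end{lemma}

\begin{proof}
Write $U=U_j$ and use $\sigma_j$ to identify $q^{-1}(U)$ with
$\mathbb T\times U$. Let $U_f\simeq A\times\aff^1$ be a cylinder as in
Lemma~\ref{cylinder}, with coordinate $t$ on the second factor. By
Lemma~\ref{principal} we have
\[
 \mathbb T\times A\times\aff^1=q^{-1}(U_f)=\widehat X_s
\]
for some $s$. By Lemma~\ref{extend}, the derivation $s^N\partial/\partial t$
defines for large $N$ a $\Ga$-action on $\widehat X$. On $q^{-1}(U_f)$ its
orbits are the lines $\aff^1$, and it fixes all other points. Hence it
preserves each slice over $U$.

By Lemma~\ref{cylinder}, the velocity vectors of these actions span the
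tangent space of a slice at each of its points. The group that they generate
therefore has only open orbits on the slice. As the slice is irreducible,
there is just one orbit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{torsor}]
By Theorem~\ref{stable} an iterated blow-up is covered by open towers, so the
two lemmas above apply. In view of Theorem~\ref{transitive}, we only have to
show that $\SAut(\widehat X)$ is transitive.

On $U_1\cap U_j$ write $\sigma_j=g_j\cdot\sigma_1$, where
$g_j\colon U_1\cap U_j\to\mathbb T$ is a morphism. Let $\mathbb T'$ be the
subgroup of $\mathbb T$ generated by all the elements
\[
 g_j(x)\,g_j(x')^{-1},\qquad x,x'\in U_1\cap U_j,\quad 1\leq j\leq\ell.
\]
It is closed, because it is generated by images of irreducible varieties,
each of which contains the identity. Let $\chi$ be a character of $\mathbb T$
which is trivial on $\mathbb T'$. Then each $\chi\circ g_j$ is constant.
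After rescaling by these constants, the sections induced by the $\sigma_j$
glue to a global section of the $\Gm$-torsor associated with $\chi$. Thus
$\chi$ is trivial, and we conclude that $\mathbb T'=\mathbb T$.

For $g\in\mathbb T$ and $x,x'\in U_1\cap U_j$, the two slices
$gg_j(x)\cdot\sigma_1(U_1)$ and $gg_j(x')\cdot\sigma_1(U_1)$ both meet the
slice $g\cdot\sigma_j(U_j)$. By Lemma~\ref{slice} they lie in the same orbit.
Since $\mathbb T'=\mathbb T$, all slices over $U_1$ lie in one orbit. Every
other slice meets one of them, and the slices cover $\widehat X$.
\end{proof}

\begin{remark}\label{sl2}
Charts other than affine spaces appear already in the simplest examples. Blow
up the two skew lines $\{u=t=0\}$ and $\{v=0,\ t=1\}$ of $\aff^3$, and delete
the strict transforms of the planes $\{u=0\}$ and $\{v=0\}$. With $a=t/u$ and
$b=(t-1)/v$, the open subset that remains is
\[
 \{ua-vb=1\}\simeq\operatorname{SL}_2 .
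\]
It is a $\Ga$-torsor over $\aff^2\setminus\{0\}$, the missing point being the
one where the projections of the two lines cross. This tower has no open
subset isomorphic to $\aff^3$. Indeed its third de Rham cohomology group is
non-zero, and each of its proper affine open subsets has a non-constant unit,
because its Picard group is trivial. So being covered by open towers is
strictly weaker than being covered by affine spaces, and
Theorem~\ref{stable} does not imply that the stronger property is preserved
by blow-ups.
\end{remark}

\begin{thebibliography}{AFKKZ}

\bibitem[AFKKZ]{AFKKZ}
I.~Arzhantsev, H.~Flenner, S.~Kaliman, F.~Kutzschebauch and M.~Zaidenberg,
{\em Flexible varieties and automorphism groups},
Duke Math. J. {\bf 162} (2013), 767--823.

\bibitem[AKZ]{AKZ}
I.~Arzhantsev, S.~Kaliman and M.~Zaidenberg,
{\em Varieties covered by affine spaces, uniformly rational varieties and
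their cones}, arXiv:2304.08608.

\bibitem[APS]{APS}
I.~Arzhantsev, A.~Perepechko and H.~S\"u\ss,
{\em Infinite transitivity on universal torsors},
J. London Math. Soc. (2) {\bf 89} (2014), 762--778.

\bibitem[BHSV]{BHSV}
G.~Bodn\'ar, H.~Hauser, J.~Schicho and O.~Villamayor,
{\em Plain varieties},
Bull. London Math. Soc. {\bf 40} (2008), 965--971.

\bibitem[BB]{BB}
F.~Bogomolov and C.~B\"ohning,
{\em On uniformly rational varieties},
Amer. Math. Soc. Transl. Ser.~2, vol.~234, 2014, 33--48.

\bibitem[BM]{BM}
A.~Bruno and M.~Mella,
{\em The automorphism group of $\overline M_{0,n}$},
J. Eur. Math. Soc. {\bf 15} (2013), 949--968.

\bibitem[DCP]{DCP}
C.~De Concini and C.~Procesi,
{\em Wonderful models of subspace arrangements},
Selecta Math. (N.S.) {\bf 1} (1995), 459--494.

\bibitem[FKZ]{FKZ}
H.~Flenner, S.~Kaliman and M.~Zaidenberg,
{\em A Gromov--Winkelmann type theorem for flexible varieties},
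J. Eur. Math. Soc. {\bf 18} (2016), 2483--2510.

\bibitem[FM]{FM}
W.~Fulton and R.~MacPherson,
{\em A compactification of configuration spaces},
Ann. of Math. (2) {\bf 139} (1994), 183--225.

\bibitem[Gr]{Gr}
M.~Gromov,
{\em Oka's principle for holomorphic sections of elliptic bundles},
J. Amer. Math. Soc. {\bf 2} (1989), 851--897.

\bibitem[Hi]{Hi}
H.~Hironaka,
{\em Resolution of singularities of an algebraic variety over a field of
characteristic zero. I, II},
Ann. of Math. (2) {\bf 79} (1964), 109--326.

\bibitem[KKT]{KKT}
S.~Kaliman, F.~Kutzschebauch and T.~T.~Truong,
{\em On subelliptic manifolds},
Israel J. Math. {\bf 228} (2018), 229--247.

\bibitem[Ke]{Keel}
S.~Keel,
{\em Intersection theory of moduli space of stable $n$-pointed curves of
genus zero},
Trans. Amer. Math. Soc. {\bf 330} (1992), 545--574.

\bibitem[LT]{LT}
F.~L\'arusson and T.~T.~Truong,
{\em Algebraic subellipticity and dominability of blow-ups of affine spaces},
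Doc. Math. {\bf 22} (2017), 151--163.

\end{thebibliography}

\end{document}
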